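\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Complete description of the conditionally invariant solutions with an
arbitrary function for hyperbolic generalizations of Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\maketitle

\begin{abstract}
We find all equations $\tau u_{tt}+A(u)u_x+B(u)u_t-\kappa u_{xx}=f(u)$ with
analytic $A,B,f$ that have a family of solutions containing an arbitrary
function and obeying an additional differential equation of any order, and we
list all such families. For the hyperbolic generalization of Burgers equation
only the first-order family of Vladimirov and Kutafina exists. With nonlinear
damping the lowest order can be any positive integer, and we give the
corresponding solutions explicitly.
\end{abstract}

\section{Introduction}

Most models of nonlinear transport are not integrable, and their known exact
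solutions, such as travelling waves, depend on finitely many constants. A family
containing an arbitrary function is far more flexible, since it can be matched
to an arbitrary initial profile. It is therefore natural to ask which models
have such families. We answer this question for the class
\begin{equation}\label{main}
\tau u_{tt}+A(u)u_x+B(u)u_t-\kappa u_{xx}=f(u),\qquad \tau,\kappa>0,
\end{equation}
where $A,B,f$ are real analytic on an interval. The hyperbolic generalization of
Burgers equation (GBE) is the case $A=A_1u+H$, $A_1\ne0$, $B=\mathrm{const}$.

For $A=u$, $B=1$, Vladimirov and Kutafina \cite[Theorem 1]{VK} found a
one-parameter set of cubic sources for which a first-order conditional symmetry
gives solutions with an arbitrary function. Their analysis also points to sources
expressed through Bessel functions, and they expected other conditional
symmetries to give further solutions. The interacting fronts found later in
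\cite{V} depend on finitely many constants. First-order constraints for hyperbolic
equations have since been studied in \cite{KP,MR,Kap}.

Constraints of higher order belong to the classical theory of Darboux's method
\cite{Gour}, which includes Lie's theorem singling out Liouville's equation
among the nonlinear equations $u_{\xi\eta}=f(u)$. The work closest to ours is
Gau's memoir \cite{Gau} on equations in involution and on the Darboux
integrability of equations linear in the first derivatives. For the modern state
of that theory see \cite{ZS,St}. From it we borrow the device of differentiating
a compatibility condition with respect to the highest derivatives. Its
classifications concern equations with \emph{integrals}, and an integral supplies
infinitely many constraints. The family of \cite{VK} comes from an isolated
constraint, so those classifications do not cover it. Here we assume no
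integral, leave the three nonlinearities arbitrary, and restrict neither the
order nor the form of the constraint.

The paper is arranged as follows. In section 2 we reduce the problem to
constraints along one characteristic. Section 3 describes the structure of a
constraint of higher order. In section 4 we obtain the list of admissible
equations (Theorem \ref{T1}). In section 5 we find all their constraints
(Theorem \ref{T2}) and settle the case of GBE (Theorem \ref{T3}). Section 6
contains explicit solutions, and section 7 some closing comments.

\section{Families with an arbitrary function and the characteristic constraints}

Fix $v=\pm\sqrt{\kappa/\tau}$ and put $t=\sqrt\tau(\xi+\eta)$,
$x=v\sqrt\tau(\eta-\xi)$. Equation (\ref{main}) becomes
\begin{equation}\label{char}
u_{\xi\eta}+a(u)u_\xi+b(u)u_\eta=f(u),\qquad
a=\frac{B-A/v}{2\sqrt\tau},\quad b=\frac{B+A/v}{2\sqrt\tau}.
\end{equation}
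Changing the sign of $v$ interchanges $\xi$ and $\eta$. All considerations are
local and analytic, and domains are shrunk when necessary.

Write $\bar u_i=\partial_\xi^iu$ and $u_j=\partial_\eta^ju$. On solutions,
$D_\xi u_j$ is a function of $u,\bar u_1,u_1,\dots,u_j$, and symmetrically for
$D_\eta\bar u_i$. Thus the $l$-jets of solutions are described by the $2l+3$
coordinates $\xi,\eta,u,\bar u_i,u_i$, $1\le i\le l$.

By a \emph{family} we mean a set of solutions whose $l$-jets fill a connected
analytic submanifold $M_l$ for every $l$. The family has \emph{functional
arbitrariness} if $\dim M_l$ is unbounded. It is \emph{conditional} if
$\dim M_l<2l+3$ for some $l$, that is, if its members locally obey some
differential equation which does not follow from (\ref{char}).

A \emph{constraint of order} $N\ge1$ is an equation
\begin{equation}\label{con}
u_N=\Phi(\xi,\eta,u,u_1,\dots,u_{N-1})
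\end{equation}
whose total $\xi$-derivative vanishes identically by virtue of (\ref{char}) and
(\ref{con}). It is the invariance condition of a generalized conditional
symmetry; for $N=1$ the generator is $\partial_\eta+\Phi\partial_u$.

\begin{lm}\label{L1}
Near a generic jet, every conditional family with functional arbitrariness is
defined by a constraint (\ref{con}), for one of the two signs of $v$.
\end{lm}

\noindent{\bf Proof.} Suppose that the sequence
$\xi,\eta,u,\bar u_1,\bar u_2,\dots$ is functionally dependent on the family.
Then near a generic jet one of its terms is a function of the preceding ones and,
by differentiation, so are all later terms. If the same held for
$\xi,\eta,u,u_1,u_2,\dots$, then $\dim M_l$ would be bounded. So we may assume
that the first sequence is independent.

Since the family is conditional, there is a least $N\ge1$ with a relation
\[
u_N=\Phi(\xi,\eta,u,u_1,\dots,u_{N-1},\bar u_1,\dots,\bar u_i).
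\]
Apply $D_\xi$ and replace $u_N$ by $\Phi$. The result is a relation among
independent functions, hence an identity. If $i\ge1$, the variable $\bar u_{i+1}$
enters it only through $\Phi_{\bar u_i}\bar u_{i+1}$, so $\Phi_{\bar u_i}=0$. Thus
$\Phi$ contains no $\bar u_i$, and the identity says that $u_N=\Phi$ is a
constraint. It determines $u_N,u_{N+1},\dots$, while the other coordinates are
independent. \hfill$\square$

\medskip
Let $h$ be a primitive of $a$, and put $p=u_\eta+h(u)$, $g=f+bh$. Then
(\ref{char}) is equivalent to
\begin{equation}\label{sys}
u_\eta=p-h(u),\qquad p_\xi=g(u)-b(u)p .
\end{equation}
The \emph{shift} $h\to h+c$ changes $p$ to $p+c$ and $g$ to $g+cb$. The
\emph{scaling} $u\to\mu u$ preserves the class (\ref{char}). We use the
coordinates $p_k=D_\eta^kp$, with $p_0=p$, and write
$\partial_k=\partial/\partial p_k$. Then
$D_\eta=\partial_\eta+(p-h)\partial_u+\sum p_{k+1}\partial_k$, and on functions of
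$\xi,\eta,p_0,p_1,\dots$ the derivative $D_\xi$ acts as
\[
D=\partial_\xi+\sum_{k\ge0}F_k\partial_k,\qquad F_k=D_\eta^k(g-bp).
\]
Induction on $k$ gives $F_k=-bp_k+G_k(u,p_0,\dots,p_{k-1})$, where $G_k$ is
polynomial in the $p_i$ and
\begin{equation}\label{Gk}
\partial_{k-1}G_k=g'+kb'h-(k+1)b'p,\qquad k\ge1 .
\end{equation}

Write a constraint of order $n+1$ as $\phi=p_n-\Phi=0$, with a new function
$\Phi$. The derivative $u_\xi$ enters $D_\xi\phi$ only through $\Phi_uu_\xi$, so
$\Phi_u=0$. Moreover, $D\phi$ is affine in $p_n$ with slope $-b$. Hence the
constraints are exactly the solutions of
\begin{equation}\label{det}
D\phi=-b\phi,\qquad \phi=p_n-\Phi(\xi,\eta,p_0,\dots,p_{n-1}),
\end{equation}
which must hold identically in $u$.

Every constraint does give solutions with an arbitrary function. Solve the
Goursat problem for (\ref{char}) with $u(\xi,\eta_0)$ arbitrary and with
$u(\xi_0,\eta)$ satisfying the ordinary differential equation $\phi=0$. By
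(\ref{det}), $\phi$ then vanishes everywhere.

For $n=0$, equation (\ref{det}) reads $\Phi_\xi=g-b\Phi$, whence $g'=b'\Phi$. So a
first-order constraint exists exactly in two situations. Either $b$ and $g$ are
both constant, or $b'\not\equiv0$ and $g=0$ after a shift. In the latter
situation the only first-order constraint is $p=0$.

\section{Structure of a constraint of higher order}

In this section and in Cases I--III of the next one we assume that $b$ and $g$
are not both constant. We take a solution $\phi$ of (\ref{det}) with the
\emph{least} $n\ge1$ that occurs on any open set. Since $\eta$ is only a
parameter in (\ref{det}), we freeze it. After a shift, there are three cases:

\medskip
\noindent I. $b$ is constant and $g'\not\equiv0$;

\noindent II. $b'\not\equiv0$ and $g=0$;

\noindent III. $b'\not\equiv0$ and $b,g$ are linearly independent.

\medskip
The \emph{level} of a function $Z(\xi,p_0,p_1,\dots)$ is the largest $m$ with
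$\partial_mZ\not\equiv0$, and is $-1$ if there is no such $m$. We say that $Z$ has
\emph{index} $j\in\mathbb Z$ if $DZ=-jbZ$. Functions of index $0$ are called
\emph{integrals}. If the level of $Z$ is at most $m$, then
\begin{align}
D\partial_mZ&=\partial_mDZ+b\,\partial_mZ,\label{c1}\\
D\partial_{m-1}Z&=\partial_{m-1}DZ+b\,\partial_{m-1}Z-(\partial_{m-1}G_m)\,\partial_mZ
\qquad(m\ge1).\label{c2}
\end{align}
In particular, $\partial_m$ lowers the index of such a function by one.

\begin{lm}\label{L2}
Let $Z\not\equiv0$ have index $j$ and level less than $n$. Then $Z=ce^{-jb\xi}$ in
case I, and $Z=cp^j$ in case II. In case III, $j=0$ and $Z$ is constant.
\end{lm}

\noindent{\bf Proof.} Suppose that the level $m$ of $Z$ is positive. If $j=0$, the
equation $Z=\mathrm{const}$, solved for $p_m$, is a constraint, contrary to the
choice of $n$. If $j\ne0$, then $Y=|Z|^{1/j}$ has index $1$. So $\partial_mY$ is
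an integral, and by what was just shown its level is less than $m$. Then
$Y/\partial_mY=p_m+\cdots$ solves (\ref{det}), again a contradiction.

Hence $Z_\xi+(g-bp)Z_p=-jbZ$. Differentiation in $u$ gives
$(b'p-g')Z_p=jb'Z$. In case I this forces $Z_p=0$, and the claim follows. Now let
$b'\not\equiv0$. If $Z_p=0$, then $j=0$ and $Z$ is constant. Otherwise $g'/b'$ is
constant, so $g$ is constant after a shift, and $Z=C(\xi)p^j$ with $j\ne0$.
Substitution gives $C'p+jgC=0$. Thus $g=0$ and $C$ is constant. \hfill$\square$

\medskip
Since $\partial_\xi$ commutes with $D$, the function $\phi_\xi$ has index $1$, and
its level is less than $n$. By Lemma \ref{L2},
\begin{equation}\label{xi}
\phi_\xi=ce^{-b\xi}\ \ \mbox{(case I)},\qquad \phi_\xi=cp\ \ \mbox{(case II)},\qquad
\phi_\xi=0\ \ \mbox{(case III)}.
\end{equation}

Let $\mathcal R$ be the ring of polynomials in $p_0,p_1,\dots$ with coefficients
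depending on $\xi$. In case II we adjoin to it $p^{-1}$ and $q=\ln|p|$.

\begin{lm}\label{L3}
The function $\phi$ belongs to $\mathcal R$.
\end{lm}

\noindent{\bf Proof.} Let $\mathcal R_u$ consist of the finite sums of elements of
$\mathcal R$ multiplied by functions of $u$. We show by induction on $m<n$ that a
function $Z$ of level at most $m$ belongs to $\mathcal R$ whenever
$DZ+jbZ\in\mathcal R_u$ for some integer $j$. This suffices, because
$D\Phi+b\Phi=G_n$. For $m=-1$ there is nothing to prove.

If $m=0$ in case II, then $DZ+jbZ=Z_\xi-b(pZ_p-jZ)$. Comparing two values of $u$,
we get $p^{j+1}(p^{-j}Z)_p\in\mathcal R$. The ring is closed under integration in
$p$, so $Z\in\mathcal R$.

In all other situations $DZ+jbZ$ is polynomial in $p_m$. By (\ref{c1}),
$\partial_m^lZ$ has index $j-l$ for large $l$, and by Lemma \ref{L2} it does not
depend on $p_m$. So $Z=\sum Z_ip_m^i$ is a finite sum, with each $Z_i$ of level
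less than $m$. The coefficient of $p_m^i$ gives
\[
DZ_i+(j-i)bZ_i+(i+1)G_mZ_{i+1}\in\mathcal R_u .
\]
Descending in $i$ and using the inductive hypothesis, we obtain
$Z_i\in\mathcal R$ for all $i$. \hfill$\square$

\medskip
Give $p_k$ the \emph{weight} $k+1$, and give $\xi,u,q$ the weight $0$. With $\eta$
frozen we have $D_\eta=\Delta-h\partial_u$, where
$\Delta=p\partial_u+\sum p_{k+1}\partial_k$ raises the weight by one. A
superscript $W$ will denote the component of weight $W$.

\begin{lm}\label{L4}
{\rm(i)} If $b=0$ and $g=\gamma e^u$, $\gamma\neq0$, then $gh$ is a finite linear
combination of $e^u$ and $e^{-ju/2}$, $j=0,1,2,\dots$

\noindent{\rm(ii)} If $b=\beta e^u$, $\beta\ne0$, then $E=g'-2g+bh$ is a finite
linear combination of $e^u$ and $e^{-ju}$, $j=0,1,2,\dots$
\end{lm}

\noindent{\bf Proof.} In (i) put $w=g$, $r=p_1-p^2/2$, $\sigma=1/2$. In (ii) put
$w=b$, $r=p_1/p-p$, $\sigma=1$. In both parts let $P=wh$, so that
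$D_\eta w=pw-P$, and use the coordinates $p$ and $r_k=D_\eta^kr$. In these
coordinates $\Delta p=\sigma p^2+\cdots$, where the dots denote terms of lower
degree in $p$. Hence for any function $K(u)$
\begin{equation}\label{Pi}
\Delta^kK=p^k\,\Pi_kK+\cdots,\qquad
\Pi_k=\partial_u(\partial_u+\sigma)\cdots(\partial_u+(k-1)\sigma),\quad \Pi_0=1.
\end{equation}

(i) Here $Dp=w$ and $Dr=-P$, so
$D=\partial_\xi+w\partial_p-\sum(D_\eta^kP)\,\partial_{r_k}$, and $r_k$ has weight
$k+2$. By (\ref{xi}) and Lemma \ref{L3}, $\phi-c\xi$ is a polynomial in $p$ and
the $r_k$ with constant coefficients. Let $W\ge2$ be its top weight. The
components of weights $W-1$ and $W-2$ of $D\phi=0$ are
\[
\partial_p\phi^W=0,\qquad
\sum_k(\Delta^kP)\,\partial_{r_k}\phi^W=w\,\partial_p\phi^{W-1}+c\,\delta_{W,2},
\]
where $\delta$ is the Kronecker symbol. Let $r_m$ be the last variable occurring
in $\phi^W$. By (\ref{Pi}), the coefficient of $p^m$ on the left is
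$\Pi_mP\cdot\partial_{r_m}\phi^W$. So $\Pi_mP$ is a constant multiple of $w$,
except when $W=2$; then $m=0$ and $P$ is a combination of $1$ and $w$. In either
case $(\partial_u-1)\Pi_{m+1}P=0$, which is the claim.

(ii) Here $Dp=g-pw$ and $Dr=E-(gr+hg')/p$, and $r_k$ has weight $k+1$. The function
$I=\phi/p$ satisfies $DI=-(g/p)I$. By (\ref{xi}) and Lemma \ref{L3}, $I-c\xi$ is a
polynomial in $p^{\pm1}$, $q$ and the $r_k$ with constant coefficients, where
$c=0$ unless $g=0$. Let $W\ge1$ be its top weight. The components of weights $W$
and $W-1$ give $\partial_pI^W=0$ and
\[
\sum_k\Delta^k\Bigl(E-\frac{gr}{p}\Bigr)\partial_{r_k}I^W+\frac gp\,I^W
=wp\,\partial_pI^{W-1}-c\,\delta_{W,1}.
\]
Let $r_m$ be the last variable occurring in $I^W$. The degree of $\Delta^k(gr/p)$
in $p$ is at most $k-1$. So the coefficient of $p^mq^0$ on the left is
$\Pi_mE\cdot\partial_{r_m}I^W$, and as before $(\partial_u-1)\Pi_{m+1}E=0$.
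\hfill$\square$

\medskip
We need two more consequences of (\ref{det}). First, by (\ref{Gk}) and
(\ref{c2}), the function $\psi=\partial_{n-1}\Phi$ satisfies
\begin{equation}\label{psi}
D\psi=g'+nb'h-(n+1)b'p .
\end{equation}
Secondly,
\begin{equation}\label{dep}
F_n=\Phi_\xi-b\phi+\sum_{k<n}(\partial_k\Phi)F_k .
\end{equation}
So, as a function of $u$, $F_n$ is a linear combination of
$1,b,F_0,\dots,F_{n-1}$.

Relation (\ref{dep}) yields the following \emph{exponent test}. Let $b$ be a
multiple of $e^u$, and let $g,h$ be finite sums of terms $u^le^{su}$. Suppose that
the terms of lowest exponent in $h$ and $F_k$ are $ce^{su}$ and $Ce^{s'u}$, with
$s,s'<0$ and with $c,C$ independent of $u$. Then the lowest term of
$F_{k+1}=D_\eta F_k$ is $-cs'Ce^{(s+s')u}$, so the lowest exponents decrease
strictly from $F_k$ on. This contradicts (\ref{dep}) if $F_k$ is the first of the
functions $F_0,F_1,\dots$ with a negative exponent and $k\le1$.

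\section{Equations admitting a conditional symmetry with functional arbitrariness}

We now go through the three cases.

\medskip
\noindent{\bf Case I.} Here (\ref{psi}) reads $D\psi=g'$, and $\psi_\xi=0$ by
(\ref{xi}). Suppose that $\psi$ has level $m\ge1$. Then $\partial_m\psi$ has index
$-1$ and does not depend on $\xi$. By Lemma \ref{L2}, $b=0$ and
$\partial_m\psi=\ell$ is a nonzero constant. Now (\ref{c2}) gives
$D\partial_{m-1}\psi=-\ell g'$. So $\psi+\ell^{-1}\partial_{m-1}\psi$ is an
integral of level $m$, contrary to Lemma \ref{L2}.

Hence $\psi=\psi(p)$ and $\psi'(p)(g-bp)=g'$. Differentiating in $u$, we see that
$\psi'$ is a constant $\mu$, which is nonzero since $g'\not\equiv0$. It follows
that $b=0$ and $g'=\mu g$. After a scaling, $g=\gamma e^u$ and Lemma \ref{L4}(i)
applies. Since $F_0=g$ and $F_1=pg-gh$, the exponent test excludes negative
exponents in $gh$. Thus $h=c_1+c_0e^{-u}$, that is,
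\[
a=\alpha e^{-u},\qquad b=0,\qquad f=\gamma e^u .
\]

\medskip
\noindent{\bf Case II.} Suppose first that $b'=\mu b$. After a scaling,
$b=\beta e^u$, and Lemma \ref{L4}(ii) applies with $E=bh$. Since $F_0=-bp$ and
$F_1=-b(p_1+p^2)+p\,bh$, the exponent test gives $h=c_1+c_0e^{-u}$. As $f=-bh$, we
obtain
\[
a=\alpha e^{-u},\qquad b=\beta e^u,\qquad f=\alpha\beta+\gamma e^u .
\]

Now let $b$ and $b'$ be linearly independent. The function $I=\phi/p$ is an
integral, and $I_\xi=c$ by (\ref{xi}). We proceed in three steps.

\emph{Step 1: $b''=\Lambda b$ for a constant $\Lambda$.} Let $W\ge1$ be the top
weight of $I-c\xi$. The component of weight $W$ of $DI=0$ shows that
\begin{equation}\label{lie}
\sum_k(\Delta^{k+1}\zeta)\,\partial_kI^W=0
\end{equation}
for $\zeta=\int b\,du$. The same identity holds trivially for $\zeta=1$. If $p_k$
is read as $\partial_\eta^{k+1}u$, then (\ref{lie}) says that $I^W$ is a
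differential invariant of the field $\zeta(u)\partial_u$. Such fields form a Lie
algebra. It is finite-dimensional, because at a generic point $(p_0,p_1,\dots)$
the identity (\ref{lie}) is a nontrivial linear ordinary differential equation
for $\zeta$.

By Lie's theorem \cite[Chapter 2]{Olv}, a finite-dimensional Lie algebra of
analytic vector fields on a line, near a point where one of them is nonzero, is
carried by a change of variable $z=z(u)$ into a subalgebra of
$\langle\partial_z,z\partial_z,z^2\partial_z\rangle$. Therefore all our $\zeta$
have the form $(c_0+c_1z+c_2z^2)/z'$. They satisfy
$\zeta'''+2S\zeta'+S'\zeta=0$, where $S$ is the Schwarzian derivative of $z$.
Taking $\zeta=1$ shows that $S$ is constant, and then $b''=-2Sb$.

\emph{Step 2: $n\ge2$ and $b'h=\omega b$ for a constant $\omega$.} Use the
coordinates $q_k=D_\eta^kq$. Then $Dq_k=-D_\eta^kb$, and $I-q_n$ has level less
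than $n$. For $k\ge1$ the function $D_\eta^kb$ has level $k-1$, and its derivative
in $q_{k-1}$ is $b'p$. Hence $J=\partial I/\partial q_{n-1}$ satisfies $DJ=b'p$
and $J_\xi=0$.

If $J$ has level $m\ge1$, then $\partial J/\partial q_m$ is an integral, so it is
a constant $\ell\neq0$. If $m\ge2$, then also
$D(\partial J/\partial q_{m-1})=\ell b'p$. In that case
$J-\ell^{-1}\partial J/\partial q_{m-1}$ is an integral of level $m$, contrary to
Lemma \ref{L2}. So $J=\ell q_1+J_0(q)$, where $\ell$ may vanish, and
\[
-\ell b'(p-h)-bJ_0'=b'p .
\]
Differentiation in $q$ gives $(\ell+1)b'p+bJ_0''=0$. By independence, $\ell=-1$
and $J_0'$ is a constant $-\omega$. Thus $b'h=\omega b$. Also $n\ge2$, since $J$
has level $1$.

\emph{Step 3: $\omega=0$.} Suppose that $\omega\ne0$. We have
$D_\eta b=b'p-\omega b$.

Let $\Lambda\ne0$. Then $b=c_1e^{\mu u}+c_2e^{-\mu u}$ with $\mu^2=\Lambda$ and
$c_1c_2\ne0$. So $b'$ has a simple complex zero, at which $b\,b''\ne0$ and $h$ has
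a simple pole. At this point $b$ and $D_\eta b$ are regular, while $D_\eta^kb$ has
a pole of order $2k-3$ for $k\ge2$. But $DI=0$ expresses $D_\eta^nb$ linearly
through $1$ and the $D_\eta^kb$ with $k<n$, with coefficients independent of $u$.
Analytic continuation in $u$ gives a contradiction.

Let $\Lambda=0$, so that $b'$ is a nonzero constant. Put $\rho=q_1+\omega q$ and
$\rho_k=D_\eta^k\rho$. Then $D\rho_k=-b'p_k$, and in the coordinates $q,\rho_k$
\[
DI=c-bI_q-b'\sum_{k<n}p_kI_{\rho_k}=0,\qquad I_{\rho_{n-1}}=1 .
\]
The dependence on $u$ gives $I_q=0$. Since $q_1=\rho-\omega q$, the ratio $p_k/p$
is a polynomial in $q$ with leading term $(-\omega q)^k$. So the term
$q^{n-1}e^q$ cannot cancel, again a contradiction.

Hence $h=0$, and we arrive at $a=f=0$, $b''=\Lambda b$.

\medskip
\noindent{\bf Case III.} We have $\psi_\xi=0$ by (\ref{xi}). If $\psi$ had level
$m\ge1$, then $\partial_m\psi$ would have index $-1$, contrary to Lemma \ref{L2}.
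So (\ref{psi}) becomes
\[
\psi'(p)(g-bp)=g'+nb'h-(n+1)b'p .
\]
Since $g$ and $b$ are independent, both $\psi'$ and $p\psi'$ are affine in $p$.
Thus $\psi'$ is a constant $(n+1)\mu$, and $b'=\mu b$. After a scaling $\mu=1$, so
that
\begin{equation}\label{III}
b=w=\beta e^u,\qquad nwh=(n+1)g-g' .
\end{equation}

Let $n\ge2$. By (\ref{III}), the function in Lemma \ref{L4}(ii) is
$E=\frac{n-1}{n}(g'-g)$. Hence $g$ equals $c_1uw$ plus a finite combination of
$e^u$ and $e^{-ju}$, $j\ge0$. If the lowest exponent $s$ of $g$ were negative,
then the lowest exponents of $F_0$ and $h$ would be $s$ and $s-1$, which the
exponent test forbids. So $h=c_1u+c_2+c_3e^{-u}$. If $c_1\ne0$, the coefficient of
$w$ in $F_k$ is a polynomial in $u$ with leading term $c_1(-c_1)^ku^{k+1}$,
contrary to (\ref{dep}). Therefore, after a shift, $g$ is a nonzero constant and
$wh=(n+1)g/n$. This gives
\[
a=\alpha e^{-u},\qquad b=\beta e^u,\qquad f=\frac{\alpha\beta}{n+1},\qquad
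\alpha\beta\ne0 .
\]

Let $n=1$. Then $\Phi''=2$, and after a shift $\Phi=p^2-\nu$ with $\nu$ constant.
A direct computation gives
\begin{equation}\label{n1}
D\phi+w\phi=p\,(g'+wh-2g)-g'h+\nu w .
\end{equation}
Put $g=wy$, where $y(u)$ is not constant. The right-hand side of (\ref{n1})
vanishes exactly when $h=y-y'$ and $y^2-y'^2=\nu$. Then $y''=y$, so
\begin{equation}\label{gh}
g=h_1w^2+h_2,\qquad h=2h_2/w,\qquad \nu=4h_1h_2
\end{equation}
with constants $h_1,h_2$. In other words,
\[
a=\alpha e^{-u},\qquad b=\beta e^u,\qquad f=\frac{\alpha\beta}{2}+\gamma e^{2u},
\]
where $h_1=\gamma/\beta^2$ and $h_2=-\alpha\beta/2$.

\medskip
We collect the equations found above in five disjoint classes, including the one
set aside at the start of section 3. For each class we give an integral $I$ or a
constraint $\phi$. In (S3)--(S5) it is understood that $a=\alpha e^{-u}$ and
$b=\beta e^u$.

\begin{description}
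\item[(S1)] $b$ and $g=f+bh$ are constant. Here
$I=e^{b\xi}p-g\int e^{b\xi}d\xi$.
\item[(S2)] $a=f=0$ and $b''=\Lambda b$, with $b,b'$ linearly independent. Here
$h=0$ and $I=q_2-\frac12q_1^2-\frac12\Lambda p^2$.
\item[(S3)] $f=\alpha\beta+\gamma e^u$, $(\beta,\gamma)\ne(0,0)$. If $\beta=0$, then
$h=-\alpha e^{-u}$ and $I=p_1-\frac12p^2-\alpha\gamma\xi$. If $\beta\ne0$, then
$h=-\alpha e^{-u}-\gamma/\beta$ and $I=q_1-p-(\gamma/\beta)q+\alpha\beta\xi$.
\item[(S4)] $f=\alpha\beta/N$, where $N\ge2$ is an integer and $\alpha\beta\ne0$.
Here $h=-\alpha e^{-u}$, $\phi=-(D_\eta-p)^N1$ and $I=D_\eta\ln|\phi|-p+f\xi$.
\item[(S5)] $f=\frac12\alpha\beta+\gamma e^{2u}$, $\beta\gamma\ne0$. Here
$h=-\alpha e^{-u}$ and $\phi=p_1-p^2+\nu$, where $\nu=-2\alpha\gamma/\beta$.
\end{description}

Let us verify these formulae. Class (S1) is immediate. In (S2) we have
$Dq_1=-b'p$ and $Dq_2=-b''p^2-b'pq_1$, so $DI=0$. Class (S3) follows from the
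expressions for $Dr$ in the proof of Lemma \ref{L4}, and (S5) from (\ref{n1}) and
(\ref{gh}). In (S4), with $w=\beta e^u$, system (\ref{sys}) reads
\begin{equation}\label{S4}
w_\eta=pw+Nf,\qquad p_\xi=-(N-1)f-pw .
\end{equation}
Induction on $j\geq1$ shows that $\phi_j=(D_\eta-p)^j1$ satisfies
\[
D\phi_j=-w\phi_j+(N-j)f\phi_{j-1}.
\]
So $\phi=-\phi_N$ solves (\ref{det}) with $n=N-1$. Then
$DI=-w_\eta-p_\xi+f=0$.

Each of the listed integrals gives a constraint $D_\eta I=0$ of order at least
two. We have thus proved the main result of the paper.

\begin{thm}\label{T1}
Equation (\ref{char}) admits a constraint of order at least two if and only if,
up to a scaling of $u$, it belongs to one of the classes {\rm(S1)--(S5)}. Any
other equation (\ref{char}) admits a constraint if and only if $f=-bh$ for some
primitive $h$ of $a$, and its only constraint is then $u_\eta+h(u)=0$.

Equation (\ref{main}) has a conditional family with functional arbitrariness if
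and only if one of these conditions holds for one of the two signs of $v$.
\end{thm}

\section{The complete set of constraints and the case of GBE}

It remains to find all constraints within the five classes. From now on $\eta$ is
no longer frozen, so the constants in Lemma \ref{L2} may depend on it.

Let $m$ be the level of the integral $I$ listed in (S1)--(S4). We claim that every
integral of level less than $m$ is a function of $\eta$ alone. In (S1) this is
obvious. In (S2) and (S3) it follows from Lemma \ref{L2}, because the least $n$
equals $2$ and $1$ respectively. In (S4), Case III shows that the least $n$ is
$N-1$. The difference of two constraints of this level has index $1$ and lower
level, so it vanishes by Lemma \ref{L2}. An integral of level $N-1$ would give a
continuum of such constraints, and therefore does not exist. This proves the
claim, since here $m=N$.

Now use $\xi,\eta,p_0,\dots,p_{m-1},I,D_\eta I,\dots$ as coordinates. Fixing the
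values of $\eta,I,D_\eta I,\dots$ in an arbitrary integral, we obtain an integral
of level less than $m$. Hence every integral is a function of
$\eta,I,D_\eta I,\dots$ only. If $\tilde\phi$ is any constraint, then
$\tilde\phi\,\partial_mI$ is an integral by (\ref{c1}). So wherever $I$ is regular,
$\tilde\phi=0$ is an ordinary differential equation for $I$. The constraints of
level less than $m$ have already been found.

In (S5) put $\chi=\ln|\phi|$ and $\chi_k=D_\eta^k\chi$, and use the coordinates
$p,\chi_k$. We have $Dp=h_1w^2+h_2-pw$ with $h_1\ne0$, and $D\chi_k=-D_\eta^kw$.
Since $D_\eta w=pw-2h_2$, the function $D_\eta^kw$ is affine in $w$. The
coefficient of $w$ in it is $(D_\eta+p)^k1$. As $D_\eta p=p^2-\nu+\phi$, this
coefficient is a polynomial in $p$ with leading term $k!\,p^k$.

Let $Z$ be an integral. The coefficient of $w^2$ in $DZ=0$ gives $Z_p=0$. The
coefficient of $w$ then gives $Z_{\chi_k}=0$ for all $k$, and finally $Z_\xi=0$.
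The ratio of two constraints is an integral, so $\phi$ is the only constraint. We
summarize.

\begin{thm}\label{T2}
In the classes {\rm(S1)--(S4)} the constraints are the ordinary differential
equations $\mathcal E(\eta,I,D_\eta I,\dots)=0$, together with at most one more.
The additional constraint is $p=0$ in {\rm(S2)} and in {\rm(S3)} with
$\beta\ne0$, and it is $\phi=0$ in {\rm(S4)}. In {\rm(S4)} the lowest order of a
constraint is exactly $N$. In {\rm(S5)} the only constraint is $\phi=0$, and every
integral is a function of $\eta$ alone.
\end{thm}

Let us return to equation (\ref{main}) with constant $B$ and nonconstant $A$. Then
neither $a$ nor $b$ is constant, while $a+b$ is. This excludes (S1) and (S2). It
also excludes (S3)--(S5), where $a+b=\alpha e^{-u}+\beta e^u$. Only the
possibility $f=-bh$ remains. Putting $\Theta=-h/\sqrt\tau$ and recalling that
$\partial_\eta=\sqrt\tau(\partial_t+v\partial_x)$, we obtain the following
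statement.

\begin{thm}\label{T3}
Let $B$ be constant and $A$ nonconstant. Equation (\ref{main}) has a conditional
family with functional arbitrariness if and only if, for one of the values
$v=\pm\sqrt{\kappa/\tau}$, there is a function $\Theta(u)$ with
\[
\Theta'=\frac{A(u)-Bv}{2\tau v},\qquad f=\frac{A(u)+Bv}{2v}\,\Theta .
\]
Every such family is locally defined by an equation $u_t+vu_x=\Theta(u)$ of this
kind.

For GBE the condition means that $f=\lambda(u-m_1)(u-m_2)(u-m_3)$, where the roots
can be numbered so that
\[
8\kappa\lambda=A_1^2,\qquad A_1m_1+H=-Bv,\qquad A_1(m_2+m_3)+2H=2Bv .
\]
The roots $m_2,m_3$ may be complex conjugate.
\end{thm}

For $A_1=B=1$, $H=0$ these are exactly the sources of \cite[Theorem 1]{VK}. So that
sufficient condition is also necessary, even when constraints of every order are
allowed. In particular, no non-cubic source, including those described in
\cite{VK} through Bessel functions, carries a conditional family with an
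arbitrary function.

\section{Examples of conditionally invariant solutions of higher order}

For the class (S4), take an arbitrary function $X(\xi)$ and put
$\Psi_j=(\partial_\xi+f\eta)^jX$. Then
\[
\partial_\eta\Psi_j=jf\Psi_{j-1},\qquad \partial_\xi\Psi_j=\Psi_{j+1}-f\eta\Psi_j .
\]
These two relations show that
\begin{equation}\label{sol4}
\beta e^u=\frac{\Psi_N}{\Psi_{N-1}},\qquad p=-(N-1)f\,\frac{\Psi_{N-2}}{\Psi_{N-1}}
\end{equation}
solves (\ref{S4}). The constraint holds because
$(D_\eta-p)^N1=\Psi_{N-1}^{-1}\partial_\eta^N\Psi_{N-1}=0$. For instance,
$X=\sum c_ie^{k_i\xi}$ gives
\[
\beta e^u=\frac{\sum c_i(f\eta+k_i)^Ne^{k_i\xi}}{\sum c_i(f\eta+k_i)^{N-1}e^{k_i\xi}} .
\]
If $\beta$, the $c_i$ and the $f\eta+k_i$ are all positive, this is a nonsingular
kink-like profile in $\xi$ with any prescribed number of exponential modes.

For the class (S5), let $\Psi(\theta)$ solve $\Psi''=\nu\Psi$, and suppose that the
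constant $d=\Psi'^2-\nu\Psi^2$ is nonzero. For an arbitrary function $Y(\xi)$ put
\begin{equation}\label{sol5}
e^u=\frac{\beta}{2\gamma}\,\frac{Y(\xi)-\Psi'(\theta)}{\Psi(\theta)},\qquad
\theta=\eta+\frac{\beta^2}{4\gamma d}\int(Y^2-d)\,d\xi ,
\end{equation}
on a domain where the first expression is positive. With $p=-\Psi'/\Psi$ and
$w=\beta e^u$ we find
\[
w_\eta=pw-2h_2,\qquad p_\xi=\frac{Y^2-d}{4h_1\Psi^2}=h_1w^2+h_2-pw .
\]
So (\ref{sol5}) solves the equation, and it satisfies $p_\eta=p^2-\nu$.

The values $\tau=\kappa=v=\alpha=\beta=1$, $\gamma=-1/2$ give a model with
positive damping,
\[
u_{tt}+2\sinh u\;u_x+2\cosh u\;u_t-u_{xx}=\tfrac12\,(1-e^{2u}).
\]
Taking $\Psi=\cosh\theta$ and $Y=\sqrt2\sin k\xi$, $k>0$, we get
\[
u=\ln\frac{\sinh\theta-\sqrt2\,\sin\bigl(k(t-x)/2\bigr)}{\cosh\theta},\qquad
\theta=t+\theta_0-\frac{\sin k(t-x)}{4k}.
\]
If $\theta_0>1/(4k)+\operatorname{arsinh}\sqrt2$, this solution is smooth for all
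$t\ge0$ and periodic in $x$. It tends to zero uniformly at the rate $e^{-t}$. By
Theorem \ref{T2}, this equation has no first-order constraint with $v=1$, so the
family cannot be reached by a generator of the form used in \cite{VK} along this
characteristic.

\section{Concluding remarks}

We have described all conditional families with an arbitrary function for the
class (\ref{main}). For GBE, and for any nonlinear convection with constant
damping, conditional symmetries of higher order give no further families of this
kind. Every other conditional family of such an equation is finite-dimensional.
With nonlinear damping the picture is richer, since the classes (S4) realize
every lowest order $N\ge2$.

The equations (S1)--(S4) have integrals and are of classical types, and we do not
claim them as new. They include Liouville's equation and the equations
$u_{\xi\eta}=uu_\eta$ and $u_{\xi\eta}=e^uu_\eta$, see \cite{Gour,ZS}. The
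equations (S4) are of Moutard's type, and (\ref{sol4}) is a form of the Laplace
cascade for the associated linear equation. The contribution of this paper is the
completeness of the list when no integral is assumed, together with the class
(S5), which we have not met in the literature. That class shows that a nonlinear
equation can have an isolated second-order constraint with neither a first-order
constraint nor a nontrivial integral along the same characteristic.

The classification is local and assumes analytic nonlinearities. It does not
cover reductions that lead to finite-dimensional families, such as travelling
waves or the solutions associated with non-characteristic generators.

\begin{thebibliography}{99}
\bibitem{VK} V.A. Vladimirov, E.V. Kutafina, Analytical description of the
coherent structures within the hyperbolic generalization of Burgers equation,
arXiv:nlin/0607013 (2006).
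\bibitem{V} V. Vladimirov, Exact solution of the hyperbolic generalization of
Burgers equation, describing travelling fronts and their interaction,
arXiv:nlin/0609054 (2006).
\bibitem{KP} M. Kunzinger, R.O. Popovych, Singular reduction operators in two
dimensions, J. Phys. A 41 (2008), 505201; arXiv:0808.3577.
\bibitem{MR} N. Manganaro, A. Rizzo, A reduction procedure for determining exact
solutions of second order hyperbolic equations, arXiv:2405.03617 (2024).
\bibitem{Kap} O. Kaptsov, First-order differential constraints for the nonlinear
wave equation: wave fronts, admissible nonlinearities and exact solutions,
arXiv:2610.30629 (2026).
\bibitem{Gour} E. Goursat, Le\c{c}ons sur l'int\'egration des \'equations aux
d\'eriv\'ees partielles du second ordre \`a deux variables ind\'ependantes,
t.~II, Hermann, Paris, 1898.
\bibitem{Gau} E. Gau, Sur l'int\'egration des \'equations aux d\'eriv\'ees
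partielles du second ordre par la m\'ethode de M. Darboux, J. Math. Pures Appl.
(6) 7 (1911), 123--240.
\bibitem{ZS} A.V. Zhiber, V.V. Sokolov, Exactly integrable hyperbolic equations
of Liouville type, Russian Math. Surveys 56 (2001), 61--101.
\bibitem{St} S.Ya. Startsev, A new family of Darboux integrable partial
differential equations, arXiv:2608.27709 (2026).
\bibitem{Olv} P.J. Olver, Equivalence, Invariants, and Symmetry, Cambridge
University Press, 1995.
\end{thebibliography}

\end{document}
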